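\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{obs}[equation]{Observation}
\newtheorem{eg}[equation]{Example}
\newtheorem{warning}[equation]{Warning}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\title[The Aufhebung of cellular and dendroidal sets]{Whitehead products govern the Aufhebung of cellular and dendroidal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
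We solve Lawvere's Aufhebung problem -- when does skeletal imply coskeletal? -- for presheaves on Joyal's categories $\Theta_N$ ($1\le N\le\omega$), on finite products of these, and on the dendroidal category $\Omega$, at every level which is closed under faces. Unfillable spheres occur in just two kinds of shapes of positive dimension: those with a facet in the given level, and those which carry a combinatorial Whitehead product. In particular, for $n\ge2$, every $n$-skeletal cellular or dendroidal set is $(2n-1)$-coskeletal, every $n$-skeletal multisimplicial set is $2n$-coskeletal, and these bounds are sharp. The case $N=1$ is a theorem of Kennett, Riehl, Roy and Zaks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\calC$ be a small category and $\calA\subseteq\calC$ a full subcategory closed under retracts. The restriction functor $\Psh(\calC)\to\Psh(\calA)$ has fully faithful left and right adjoints, whose images consist of the \emph{$\calA$-skeletal} and the \emph{$\calA$-coskeletal} presheaves. Such an adjoint triple is called a \emph{level} of the topos $\Psh(\calC)$ \cite{KL}. For the sites considered here, all levels arise in this way (Lemma~\ref{lem:levels}), so we call $\calA$ itself a level. Lawvere proposed levels as the intrinsic dimensions of a topos, and posed the problem of computing the \emph{Aufhebung} of a level $\calA$: the least level $\calB\supseteq\calA$ such that every $\calA$-skeletal object is $\calB$-coskeletal \cite{Law91,Law09}.

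The answer is known for few toposes. Lawvere treated graphic toposes \cite{Law02}. The Aufhebung of dimension $n$ is $n+1$ for reflexive globular sets \cite{Roy}. Apart from small $n$, it is $2n-1$ for simplicial sets and $2n$ for cubical sets, by work of Kennett, Riehl, Roy and Zaks \cite{KRRZ}. Hora, Kamio and Maehara \cite{HKM} showed that it is $2n-1$ for symmetric simplicial sets when $n\ge3$, settling the fourth problem of \cite{Law09}. In each of the last four examples, the levels are linearly ordered and all face maps split.

Here we compute the Aufhebung for the standard sites of higher category theory: Joyal's categories $\Theta_N$ \cite{Joyal}, their finite products, such as $\Delta^k$ and $\Theta_N\times\Delta$, and the dendroidal category $\Omega$ \cite{MW}. To our knowledge the problem was open even for $\Theta_2$. The levels of these toposes are in general far from linearly ordered. We treat all levels $\calA$ which are closed under faces, the class singled out by Menni \cite{Menni}. It includes the levels defined by dimension, the levels $\Theta_M\subseteq\Theta_N$, and all levels of multisimplicial sets.

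Call two degeneracies $p\colon T\to S$ and $p'\colon T\to S'$ a \emph{Whitehead pair} if there is no facet $\phi$ of $T$ for which $p\phi$ and $p'\phi$ are both degeneracies. Such a pair determines a map
\[\partial T\longrightarrow S/\partial S\ \vee\ S'/\partial S'\]
in the way that the two projections of a product of discs determine a Whitehead product. Our main result (Theorem~\ref{thm:main}) is that the Aufhebung of $\calA$ consists of the object of dimension $0$, the objects with a facet in $\calA$ (subject, for $\Omega$, to an evident necessary condition), and the objects carrying a Whitehead pair with $S,S'\in\calA$. The numerical bounds follow at once (Corollary~\ref{cor:dim}).

From \cite{KRRZ} we take the idea of building a filler out of a least degenerate facet, and our unfillable spheres generalize their cubical example. Propagating degeneracy data from facet to facet is also central to \cite{HKM}. Both papers then rely on the pigeonhole principle, which sees only dimensions. We need to see individual shapes, and we must handle the facets of $\Theta_N$ indexed by shuffles, which do not split and across which the degeneracy data can jump. We therefore replace counting by an extremal argument.

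Section~\ref{sec:forests} describes the faces of our shapes. Section~\ref{sec:main} states two filling theorems and derives the main result, with examples in Section~\ref{subsec:apps}. The filling theorems are proved in Sections~\ref{sec:cellular} and~\ref{sec:dendroidal}. Appendix~\ref{sec:app} collects formal facts about levels.

\subsection{Notation}
Throughout, $\calC$ is either $\Omega$ or a product $\Theta_{N_1}\times\dots\times\Theta_{N_k}$ with $k\ge1$ and $1\le N_i\le\omega$. Here $\Theta_1=\Delta$ and $\Theta_\omega=\Theta$. Presheaves take values in sets, and objects are identified with representable presheaves.

A \emph{degeneracy} is a split epimorphism of $\calC$, and a \emph{face} is a monomorphism. A \emph{facet} of $T$ is a face of codimension one, taken up to isomorphism over $T$. (The dimension of an object of $\Omega$ is its number of vertices.) We use the following standard facts \cite{Ber02,Ber07,BR,MW,BM}.
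\begin{itemize}
\item Every map factors, uniquely up to isomorphism, as a degeneracy followed by a face. Noninvertible degeneracies lower dimension, and proper (that is, noninvertible) faces raise it.
\item Every proper face factors through a facet. Every noninvertible degeneracy is a composite of degeneracies of codimension one, and each of these has two distinct facets as sections.
\item (Eilenberg--Zilber.) Every cell $x\in X(T)$ of a presheaf is, uniquely up to isomorphism, of the form $yp$ with $p$ a degeneracy and $y$ nondegenerate. We call $y$ the \emph{core} of $x$.
\end{itemize}
The boundary $\partial T\subset T$ is the union of the facets, so it consists of the maps into $T$ which are not degeneracies. A \emph{sphere} of shape $T$ is a map $\partial T\to X$, and a \emph{filler} is an extension to $T$.

\section{Forests and their faces}\label{sec:forests}

This section describes faces by means of real coordinates (Definition~\ref{def:point}), so that incidences between facets can be found by sliding leaves along the line (Definition~\ref{def:push}). The coordinates are those of Joyal's geometric realization \cite{Joyal,Ber02}. Until Observation~\ref{obs:J}, we take $\calC=\Theta_{N_1}\times\dots\times\Theta_{N_k}$.

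\begin{Def}
An object $T$ of $\calC$ is a \emph{forest}: a $k$-tuple of finite planar rooted trees, the $i$-th having height at most $N_i$. Its \emph{nodes} are the vertices other than the roots, and a \emph{leaf} is a node without children. We identify $T$ with its set of nodes, so that $\dim T=|T|$. A \emph{subforest} is a set of nodes which contains all non-root ancestors of its members.
\end{Def}

For instance, $[n]\in\Delta$ is a root with $n$ children, and the $n$-globe is a path with $n$ nodes.

By \cite{Ber07}, a map of trees $f\colon U\to T$ assigns to each child of the root of $T$ either a child of the root of $U$ or one of $\pm\infty$, in a weakly increasing way, and continues recursively above each child not sent to $\pm\infty$. Discarding infinite values, a map of forests $f\colon U\to T$ gives a partial function $f^\sharp$ from $T$ to $U$, contravariantly in $f$. The map $f$ is a face when $f^\sharp$ is surjective, and a degeneracy when $f^\sharp$ is everywhere defined and injective. Thus the degeneracies out of $T$ are the maps $p_S\colon T\to S$, where $S$ is a subforest and $p_S^\sharp$ is the inclusion.

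\begin{Def}
The \emph{support} of $x\in X(T)$ is the subforest $S=\supp x$ such that $x=yp_S$ with $y$ nondegenerate. A map $f\colon U\to T$ is \emph{faithful} on a subforest $S$ if $f^\sharp$ is defined and injective on $S$, that is, if $p_Sf$ is a degeneracy.
\end{Def}

\begin{lem}\label{lem:supp}
Let $x,x'\in X(T)$ and $f\colon U\to T$.
\begin{enumerate}
\item We have $\supp(xf)\subseteq f^\sharp(\supp x)$.
\item If $f$ is faithful on $\supp x$, then equality holds, and $xf$ has the same core as $x$.
\item If $f$ is faithful on $\supp x\cup\supp x'$ and $xf=x'f$, then $x=x'$.
\end{enumerate}
\end{lem}
\begin{proof}
For any subforest $S$, the map $p_Sf$ is $p_{f^\sharp S}$ followed by a face, and this face is invertible if $f$ is faithful on $S$. This gives (1) and (2). In (3), let $S$ be the union of the supports. Both cells factor through $p_S$, and $p_Sf$ is a split epimorphism.
\end{proof}

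\begin{Def}\label{def:point}
A \emph{point} of $T$ is a function $t\colon T\to[-\infty,\infty]$ which is weakly increasing along each list of siblings. We identify points which differ only at proper descendants of nodes where both take the same infinite value.

If $t$ is finite at a node and at all its non-root ancestors, the \emph{address} of that node is the list of these values, together with the root of its tree. Other nodes have no address. The addresses form a forest, and $t$ determines a face from this forest to $T$. We denote this face by $t$ as well, so that $t^\sharp$ sends a node to its address. Every face arises in this way. A point is \emph{generic} if it has $|T|$ addresses, and is a \emph{ridge} if it has $|T|-2$.
\end{Def}

\begin{Def}\label{def:facet}
The facets $\phi\colon T_\phi\to T$ are of two kinds.
\begin{itemize}
\item An \emph{outer} facet is given by a leaf $\ell$ which is first (respectively last) among its siblings. Its points are those with $t(\ell)=-\infty$ (respectively $+\infty$), and $T_\phi=T\setminus\ell$. Its \emph{wall} is $\{\ell\}$.
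\item An \emph{inner} facet is given by adjacent siblings $e,e'$ and a shuffle of their two lists of children. Its points are those with $t(e)=t(e')$ which are weakly increasing along the shuffle. The forest $T_\phi$ is obtained by merging $e$ and $e'$. Its \emph{wall} is $\{e,e'\}$.
\end{itemize}
Every non-generic point lies on one of these. A point on $\phi$ is also a point of $T_\phi$, and the face it defines factors through $\phi$. We regard nodes of $T$ outside the wall as nodes of $T_\phi$. Inner facets with the same wall have the same set of nodes.

For a leaf $n$, let $n^-$ (respectively $n^+$) be the facet merging $n$ with its left (respectively right) neighbor, or the corresponding outer facet if there is no such neighbor. These are the two sections of $p_{T\setminus n}$, and we identify their domains with $T\setminus n$.
\end{Def}

\begin{obs}\label{obs:pair}
A facet is faithful on $S$ exactly when its wall is not contained in $S$. Since every leaf belongs to a wall, $(p_S,p_{S'})$ is a Whitehead pair if and only if $S\cup S'=T$ and each pair of adjacent siblings is contained in $S$ or in $S'$.
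\end{obs}

\begin{Def}\label{def:push}
Let $n$ be a leaf of $T$ outside the wall of a facet $\phi$, and let $\eps\in\{-,+\}$ denote left or right. To \emph{push} $n$ to side $\eps$, take a generic point of $T_\phi$ and change its value at $n$ to its value at the neighbor of $n$ in $T_\phi$ on that side, or to $\eps\infty$ if there is no such neighbor. The result is a ridge on $\phi$ which is faithful on $T_\phi\setminus n$.

We say that $n$ is \emph{free} on side $\eps$ in $\phi$ unless $n$ and this neighbor are children of different members of the wall. If $n$ is free on side $\eps$, then the ridge also lies on $n^\eps$. If not, it also lies on the facet obtained by transposing $n$ and its neighbor in the shuffle. Note that $n$ is free on both sides if its parent is outside the wall, or if the wall contains a leaf.
\end{Def}

\begin{obs}\label{obs:J}
Let $T\in\Omega$. Its edges fall into maximal chains linked by unary vertices. Suppose there are $k$ chains, containing $m_1,\dots,m_k$ unary vertices. Varying these lengths, and acting on the edges of each chain by monotone maps, gives a functor $J\colon\Delta^k\to\Omega$ with $J(\vec m)=T$. The nodes of the forest $\vec m$ are the unary vertices of $T$.

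Degeneracies in $\Omega$ delete unary vertices, so $J$ identifies the degeneracies out of $\vec m$ with those out of $T$. In particular, a cell of $J^*X$ is degenerate if and only if it is degenerate in $X$. The facets of $\vec m$ give the facets of $T$ which omit one edge adjacent to a unary vertex. We call these \emph{simple}. Any other facet has fewer non-unary vertices than $T$, so its composite with a degeneracy is never a degeneracy. Hence $J$ also identifies the Whitehead pairs on $\vec m$ with those on $T$.
\end{obs}

The next lemma is familiar for simplicial and cubical sets (cf.\ \cite{KRRZ}).

\begin{lem}\label{lem:unique}
For any of our sites $\calC$, two degenerate cells $x,x'\in X(T)$ with the same boundary are equal.
\end{lem}
\begin{proof}
By Observation~\ref{obs:J} we may assume that $T$ is a forest. Let $S,S'$ be the supports, and choose a leaf $n\notin S$. For each sign $\eps$, the cell $xn^\eps=x'n^\eps$ has support $S$. By Lemma~\ref{lem:supp}(1), a node of $S\setminus S'$ must therefore be the neighbor of $n$ on side $\eps$. This holds for both signs, so $S\subseteq S'$. By symmetry $S=S'$, and Lemma~\ref{lem:supp}(3) applies to $n^+$.
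\end{proof}

\section{The main theorem}\label{sec:main}

The computation of the Aufhebung rests on two statements about individual spheres, in which no level appears.

\begin{thm}\label{thm:cellular}
Let $\calC=\Theta_{N_1}\times\dots\times\Theta_{N_k}$, and let $\sigma\colon\partial T\to X$ be a sphere with $\dim T\ge1$ such that $\sigma\phi$ is degenerate for every facet $\phi$. Then at least one of the following holds.
\begin{enumerate}
\item The sphere $\sigma$ has a degenerate filler.
\item There is a Whitehead pair $T\to S$, $T\to S'$ such that $X$ has nondegenerate cells of shapes $S$ and $S'$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:dendroidal}
The same statement holds for $\calC=\Omega$.
\end{thm}

We postpone the proofs to Sections~\ref{sec:cellular} and~\ref{sec:dendroidal} and draw the consequences now. Fix a full subcategory $\calA\subseteq\calC$ closed under faces. It is then closed under retracts, so it is a level.

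\begin{Def}\label{def:plus}
Let $\calA^+$ consist of the objects $T$ which satisfy at least one of the following conditions.
\begin{enumerate}
\item[(0)] $\dim T=0$.
\item[(1)] Some facet of $T$ lies in $\calA$, and every facet of $T$ admits a map to an object of $\calA$.
\item[(2)] There is a Whitehead pair $T\to S$, $T\to S'$ with $S,S'\in\calA$.
\end{enumerate}
Note that $\calA\subseteq\calA^+$. For forests, the second clause of (1) follows from the first, and (2) is made explicit by Observation~\ref{obs:pair}.
\end{Def}

\begin{lem}\label{lem:retract}
$\calA^+$ is closed under retracts.
\end{lem}
\begin{proof}
Let $T\in\calA^+$ and let $s\colon T\to T'$ be a degeneracy of codimension one. It suffices to show that $T'\in\calA^+$.

Suppose that $T$ satisfies (1), with a facet $\phi\colon U\to T$ in $\calA$. The image of $s\phi$ is a retract of $U$ of dimension at least $\dim U-1$. So either $T'$ or one of its facets lies in $\calA$. Moreover $T'$, being a facet of $T$, maps to an object of $\calA$. Hence $T'\in\calA^+$.

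Suppose that $T$ satisfies (2). By Observation~\ref{obs:J} we may work with forests, so $T'=T\setminus\ell$ for a leaf $\ell$. The subforests $S\setminus\ell$ and $S'\setminus\ell$ satisfy the criterion of Observation~\ref{obs:pair} in $T'$, except possibly at the pair $\{a,b\}$ of former neighbors of $\ell$. If they fail there, we may assume that $\{a,\ell\}\subseteq S$ and $b\notin S$. Then we replace $S\setminus\ell$ by $(S\setminus\ell)\cup\{b\}$, which is isomorphic to $S$.
\end{proof}

\begin{lem}\label{lem:sharp}
For each $T\in\calA^+$, some $\calA$-skeletal presheaf has a sphere of shape $T$ with no filler.
\end{lem}
\begin{proof}
In case (0), take the empty presheaf. For the other cases, let $P$ be the subterminal presheaf supported on the objects which map to an object of $\calA$. For $U\in\calA$ put $U/\partial U=U\cup_{\partial U}P$. Its cells outside $P$ are the degeneracies with codomain $U$. Both $P$ and $U/\partial U$ are $\calA$-skeletal, by Lemma~\ref{lem:skeletal} and closure under colimits.

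In case (1), let $\phi\colon U\to T$ be a facet in $\calA$. Define $\sigma\colon\partial T\to U/\partial U$ by sending $\phi g$ to $g$ when $g$ is a degeneracy, and all other cells into $P$. Exactly one facet is sent outside $P$. A filler could not lie in $P$, so it would be a degeneracy $T\to U$. But such a degeneracy sends two facets outside $P$, namely its sections.

In case (2), let $p,p'$ be the pair. We may assume that neither is invertible, since otherwise $T\in\calA$ and an earlier case applies. Let $X=S/\partial S\cup_P S'/\partial S'$. For a cell $f$ of $\partial T$, at most one of $pf$ and $p'f$ is a degeneracy. Send $f$ to that degeneracy if there is one, and into $P$ otherwise. This defines a sphere in $X$. Sections of $p$ and $p'$ show that it is contained in neither summand, whereas every cell of $X$ is contained in one of them.
\end{proof}

\begin{thm}\label{thm:main}
Let $\calC$ be $\Omega$ or a finite product of categories $\Theta_N$, and let $\calA\subseteq\calC$ be closed under faces. Then the Aufhebung of $\calA$ is $\calA^+$.
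\end{thm}
\begin{proof}
By Lemma~\ref{lem:retract}, $\calA^+$ is a level containing $\calA$. Let $X$ be $\calA$-skeletal, let $T\notin\calA^+$, and let $\sigma\colon\partial T\to X$ be a sphere. By Lemma~\ref{lem:skeletal}, all nondegenerate cells of $X$ have shapes in $\calA$. Taking cores, we see that every facet of $T$ maps to an object of $\calA$. As $T$ fails (1), no facet lies in $\calA$, so every $\sigma\phi$ is degenerate. As $T$ fails (0) and (2), Theorem~\ref{thm:cellular} or~\ref{thm:dendroidal} gives a filler. Since $T\notin\calA$, all fillers are degenerate, so the filler is unique by Lemma~\ref{lem:unique}. Thus $X$ is $\calA^+$-coskeletal by Lemma~\ref{lem:cosk}.

Conversely, if every $\calA$-skeletal presheaf is $\calB$-coskeletal, then $\calA^+\subseteq\calB$ by Lemmas~\ref{lem:sharp} and~\ref{lem:cosk}.
\end{proof}

\subsection{Applications to particular levels}\label{subsec:apps}

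We begin with the levels defined by dimension.

\begin{cor}\label{cor:dim}
For $n\ge0$, the least $d$ such that every $n$-skeletal presheaf on $\calC$ is $d$-coskeletal is
\[
d=\begin{cases}
\max(n+1,\,2n-1)&\text{if $\calC=\Theta_N$ with $1\le N\le\omega$, or if $\calC=\Omega$,}\\
\max(n+1,\,2n)&\text{if $\calC=\Theta_{N_1}\times\dots\times\Theta_{N_k}$ with $k\ge2$.}
\end{cases}
\]
\end{cor}
\begin{proof}
Let $\calA$ consist of the objects of dimension at most $n$. We must find the largest dimension occurring in $\calA^+$. Conditions (0) and (1) give at most $n+1$, which is attained by $[n+1]$.

For (2) we may assume that $n\ge1$. Observation~\ref{obs:pair} gives $|T|\le2n$ for forests. When $k\ge2$ this is attained by $([n],[n],[0],\dots,[0])$, covered by its first two trees. When $k=1$ and $S,S'$ are nonempty, each contains a child of the root. The condition on adjacent siblings forces them to share one, so $|T|\le2n-1$. This is attained by $[2n-1]$, covered by its first $n$ and its last $n$ nodes.

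In $\Omega$, linear trees behave as in $\Delta$. A nonlinear tree has a non-unary vertex, which survives in both $S$ and $S'$, while every vertex survives in at least one. So again $\dim T\le2n-1$.
\end{proof}

\begin{eg}
In $\Psh(\Theta)$, the Aufhebung of a dimension need not be a dimension. For $n\ge3$, the Aufhebung of dimension $n$ contains the simplex $[2n-1]$ but not the $(n+2)$-globe.
\end{eg}

\begin{eg}
The Aufhebung of $\Theta_M\subset\Theta$ consists of the trees with at most one node of height greater than $M$. The Aufhebung of the level of globes consists of the paths and the trees obtained from a path by attaching one leaf. As pasting diagrams, these are the globes and the whiskerings: an $n$-cell and a $j$-cell, with $1\le j\le n$, composable along a $(j-1)$-cell.
\end{eg}

\begin{eg}
All faces in $\Delta^k$ split, so Theorem~\ref{thm:main} covers every level of multisimplicial sets. Levels correspond to down-closed sets $\calA\subseteq\mathbb N^k$. If $\calA$ is nonempty, then $\vec m\in\calA^+$ if and only if either $\vec m\le\vec a+\vec e_i$ for some $\vec a\in\calA$ and some basis vector $\vec e_i$, or there are $\vec a,\vec b\in\calA$ with $m_i\le\max(a_i,\,b_i,\,a_i+b_i-1)$ for all $i$.
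\end{eg}

\begin{warning}
For $N\ge2$, and for $\Omega$, there are levels $\calA$ which are not closed under faces. Their Aufhebung exists by Lemma~\ref{lem:cosk}. By Theorem~\ref{thm:main} it is contained in $(\overline{\calA})^+$, where $\overline{\calA}$ is the closure under faces. We do not determine it exactly.
\end{warning}

\section{Cellular spheres}\label{sec:cellular}

We now prove Theorem~\ref{thm:cellular}, beginning with an outline. We compare $\sigma$ with a cell $x$. Among the facets on which they disagree, we call those where $\sigma$ has the largest support \emph{active}. Activity passes from facet to facet through suitable ridges (Lemma~\ref{lem:transfer}), although the support may jump on the way. We restrict the possible jumps in Lemma~\ref{lem:unmixed}, and then exclude them by choosing a support which lies as far to the left as possible. The outcome is a single subforest $S$ such that every facet faithful on $S$ is active, with support the image of $S$ (Lemma~\ref{lem:spread}). We run this argument twice. The first run produces a candidate filler. If the candidate fails, the second run produces the other half of a Whitehead pair.

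Fix $\sigma\colon\partial T\to X$ as in the theorem and put $m=|T|$. For a facet $\phi$, write $R_\phi=\supp(\sigma\phi)$. By assumption, this is a proper subforest of $T_\phi$. Fix also a cell $x\in X(T)$, with support $B$.

\begin{Def}
A proper face $f$ of $T$ is \emph{bad} if $\sigma f\ne xf$. A facet $\phi$ is \emph{active} if it is bad and $|R_\phi|$ is maximal among bad facets. A facet $\phi$ is \emph{mixed} if it is inner and $R_\phi$ contains a child of each member of its wall.
\end{Def}

\begin{obs}\label{obs:bad}
Let $t$ be a point on a bad facet $\phi$, faithful on $R_\phi$. By Lemma~\ref{lem:supp}, $t$ is bad if either
\begin{enumerate}
\item[(a)] $t$ is faithful on $R_\phi\cup\phi^\sharp B$, or
\item[(b)] $t^\sharp R_\phi\not\subseteq t^\sharp B$.
\end{enumerate}
\end{obs}

\begin{lem}\label{lem:transfer}
Let $t$ be a bad point on an active facet $\phi$, faithful on $R_\phi$. Then every facet $\psi$ containing $t$ is active, $\sigma\psi$ has the same core as $\sigma\phi$, and $t^\sharp$ maps $R_\psi$ bijectively onto $t^\sharp R_\phi$.
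\end{lem}
\begin{proof}
Since $t$ is bad, so is $\psi$, and hence $|R_\psi|\le|R_\phi|$. On the other hand,
\[t^\sharp R_\phi=\supp(\sigma t)\subseteq t^\sharp R_\psi,\]
and the left side has $|R_\phi|$ elements. So equality holds throughout, and $t$ is faithful on $R_\psi$. Both cores are the core of $\sigma t$.
\end{proof}

\begin{lem}\label{lem:free}
Let $\phi$ be active, and let $n$ be a leaf of $T$ outside its wall and outside $R_\phi$. Suppose that $n$ is free on side $\eps$, and that pushing it to that side gives a bad ridge $t$. Then $\phi$ is not mixed.
\end{lem}
\begin{proof}
Suppose that the wall is $\{e,e'\}$ and that $R_\phi$ contains children $c,c'$ of $e,e'$. The only nodes of $T\setminus n$ which share an address under $t$ are $e$ and $e'$. By Lemma~\ref{lem:transfer}, the subforest $R_{n^\eps}\subseteq T\setminus n$ therefore contains $c$ and $c'$. So it contains $e$ and $e'$, although $t^\sharp$ is injective on it.
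\end{proof}

In both runs of the argument we will verify the following hypothesis on $x$:
\begin{equation}\label{hyp}
\text{every ridge which lies on an active facet $\phi$ and is faithful on $R_\phi$ is bad.}
\end{equation}
The next lemma is used both to verify this hypothesis and to exploit it.

\begin{lem}\label{lem:slide}
Let $\phi$ be active, and let $n$ be a leaf of $T$ outside its wall and outside $R_\phi$. Assume either Hypothesis~\ref{hyp} or that $n\notin B$. Then there is an active facet with the same wall, support and core as $\phi$, in which $n$ is free on some side. Pushing $n$ to that side gives a bad ridge.
\end{lem}
\begin{proof}
Put $R=R_\phi$, and call a facet \emph{similar} if it is active with the same wall, support and core as $\phi$. Pushing $n$ in a similar facet always gives a bad ridge, by the hypothesis or by Observation~\ref{obs:bad}(a). Suppose that $n$ is free on neither side in any similar facet. Then the wall is $\{e,e'\}$ with $n$ a child of $e$, and in every similar facet both neighbors of $n$ are children of $e'$.

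Push $n$ onto its right neighbor $c$. By Lemma~\ref{lem:transfer}, the facet obtained by transposing $n$ and $c$ is active. Either it is similar, or else $c\in R$ and its support is $(R\setminus c)\cup\{n\}$. In the first case we repeat the step. As $n$ never becomes free, the second case eventually occurs, at a child $c_+\in R$ of $e'$. Let $\phi'$ be the facet reached at that moment. Going left from $\phi$ instead, we find a different child $c_-\in R$ of $e'$.

Now $R_{\phi'}=(R\setminus c_+)\cup\{n\}$ contains $n$ and $c_-$, so $\phi'$ is mixed. The left neighbor of $c_+$ in $\phi'$ is the previous left neighbor of $n$, which is a child of $e'$. Let $n'$ be $c_+$ if this is a leaf, and any leaf above $c_+$ otherwise. Then $n'\notin R_{\phi'}$, and $n'$ is free on the left in $\phi'$. The ridge obtained by pushing $n'$ to the left is bad. This follows from the hypothesis or, if $n\notin B$, from Observation~\ref{obs:bad}(b), because no other node has the address of $n$. This contradicts Lemma~\ref{lem:free}.
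\end{proof}

\begin{lem}\label{lem:unmixed}
Assume Hypothesis~\ref{hyp}.
\begin{enumerate}
\item No active facet is mixed.
\item Let $\phi$ be active, and let $\phi'$ be obtained by transposing adjacent nodes $c,c'$ of its shuffle with different parents. Then $\phi'$ is active, with the same core. If $R_{\phi'}\ne R_\phi$, then the merged node has exactly one child in $R_\phi$, this child is one of $c,c'$, and $R_{\phi'}$ is obtained by replacing it with the other.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that $\phi$ is active and mixed, and choose a leaf $n$ of $T_\phi$ outside $R_\phi$. It is not the merged node, so it is a leaf of $T$ outside the wall. The facet given by Lemma~\ref{lem:slide} is again mixed, contradicting Lemma~\ref{lem:free}.

(2) The two facets share a ridge at which the only coincidence in $T_\phi$ is between $c$ and $c'$. By (1) it is faithful on $R_\phi$, so Lemma~\ref{lem:transfer} applies. The support can change only by exchanging $c$ and $c'$. If it does, and contains a further child of the merged node, then one of $\phi,\phi'$ is mixed.
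\end{proof}

From here through Lemma~\ref{lem:spread}, we assume Hypothesis~\ref{hyp} and the existence of an active facet.

\begin{Def}\label{def:lift}
A \emph{lift} of an active facet $\phi$ is a subforest of $T$ which $\phi^\sharp$ maps bijectively onto $R_\phi$. A lift exists because $\phi$ is not mixed. It is unique unless $\phi$ is inner and the merged node is a leaf of $R_\phi$. In that case there are two, one containing each member of the wall. Let $S(\phi)$ be the unique lift, or else the one containing the right-hand member.

Give the nodes $v$ of $T$ distinct natural numbers $\nu(v)$, increasing from left to right at each height of each tree. The \emph{weight} of a subforest is the sum of $2^{\nu(v)}$ over its nodes. Choose an active facet $\phi_0$ for which $S=S(\phi_0)$ has minimal weight, and let $y\in X(S)$ be the core of $\sigma\phi_0$. Put $D=T\setminus S$. Since $|S|\le m-2$, we have $|D|\ge2$.

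A facet $\phi$ \emph{conforms} if it is active, $\sigma\phi$ has core $y$, and $S$ is a lift of $\phi$. In that case $\sigma\phi=yp_S\phi$.
\end{Def}

All facets below are reached from $\phi_0$ by Lemma~\ref{lem:transfer}, so their core is always $y$. We need only keep track of supports.

\begin{lem}\label{lem:moves}
Let $\phi$ be faithful on $S$, and let $n\in D$ be a leaf outside its wall which is free on side $\eps$.
\begin{enumerate}
\item If $\phi$ conforms, then $n^\eps$ is active, and its support, as a subforest of $T\setminus n$, is a lift of $\phi$.
\item If $n^\eps$ conforms, then $\phi$ is active. Either $\phi$ conforms, or $R_\phi$ is obtained from $\phi^\sharp S$ by substituting $n$ for its neighbor in $T_\phi$ on side $\eps$.
\item If $n$ is free on both sides and $n^-$ and $n^+$ both conform, then $\phi$ conforms.
\end{enumerate}
\end{lem}
\begin{proof}
Pushing $n$ gives a ridge on both $\phi$ and $n^\eps$ which is faithful on $T_\phi\setminus n$, and hence on $S$. Applying Lemma~\ref{lem:transfer} in the two directions gives (1) and (2). In (3), the second alternative of (2) cannot hold for both signs, since the two neighbors are distinct.
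\end{proof}

\begin{lem}\label{lem:caseone}
Suppose that every node of $D$ is a leaf. Then there is $n\in D$ such that $n^-$ and $n^+$ both conform.
\end{lem}
\begin{proof}
Every facet faithful on $S$ has the form $a^\eps$ with $a\in D$. We claim that if $a^\eps$ conforms with $S(a^\eps)=S$, then so does $b^+$ for each $b\in D\setminus a$.

We may assume that $b^+\ne a^\eps$. The two facets then share a ridge, faithful on $T\setminus\{a,b\}$, at which $a$ has been moved to side $\eps$ and $b$ to the right. By Lemma~\ref{lem:transfer}, $b^+$ is active and $S(b^+)$ has the same addresses as $S$. So it is obtained by replacing some nodes $s\in S$ with siblings in $\{a,b\}$ having the same address. As $a$ and $b$ are leaves, each such $s$ is a leaf of $S$. A replacement can move to the right only if $\eps=-$ and $s$ is the left neighbor of $a$. But then $S(a^-)$ would contain $a$, which it does not. So all replacements move to the left, and by minimality there are none. This proves the claim. Applying it twice, starting from $\phi_0$, shows that $b^+$ conforms for every $b\in D$.

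Let $n\in D$ have the least number, and choose another $b\in D$. The left neighbor of $n$, if any, is not in $D$, so $b$ is outside the wall of $n^-$. By Lemma~\ref{lem:moves}(2), $n^-$ is active. Suppose that it does not conform. Then its support in $T\setminus n$ is obtained from $S$ by substituting $b$ for its right neighbor, which lowers the weight by at least $2^{\nu(b)}$. Passing from this lift to $S(n^-)$ raises the weight by less than $2^{\nu(n)}$. Since $\nu(n)<\nu(b)$, this contradicts minimality.
\end{proof}

\begin{lem}\label{lem:casetwo}
Suppose that $v\in D$ has children $\ell_1<\dots<\ell_j$, all of them leaves, with $j\ge1$. Then $\ell_j^-$ and $\ell_j^+$ both conform.
\end{lem}
\begin{proof}
We first show that $\ell_1^\eps$ conforms for some $\eps$. This is clear if $\ell_1$ is in the wall of $\phi_0$. Otherwise, Lemmas~\ref{lem:slide} and~\ref{lem:moves}(1) show that some $\ell_1^\eps$ is active, with support a lift $S'$ of $\phi_0$. The weight of $S'$ is at most that of $S$. Since $S'$ differs from $S$ at most by exchanging a node for a sibling, it contains no child of $v$. So $S'$ is the only lift of $\ell_1^\eps$, and minimality gives $S'=S$.

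Suppose that $j\ge2$. The facets $\ell_1^-$ and $\ell_1^+$ share a ridge with $t(\ell_1)=t(\ell_2)=-\infty$, at which all other nodes have distinct addresses. So $\ell_1^-$ conforms, by Lemma~\ref{lem:transfer}. It is outer, so $S$ is its only lift. Now Lemma~\ref{lem:moves}(1), applied to $\ell_j$ on each side, gives the result.

Suppose that $j=1$, and write $\ell=\ell_1$. If $v$ is last among its siblings, then $\ell^-$ and $\ell^+$ share a ridge with $t(v)=+\infty$, at which all nodes other than $v$ and $\ell$ have distinct addresses. So both conform.

Otherwise let $u$ be the right neighbor of $v$. Let $\phi^-$ and $\phi^+$ be the facets with wall $\{v,u\}$ in which $\ell$ comes first and last, respectively. By Lemma~\ref{lem:moves}(2), $\phi^\eps$ conforms. Move $\ell$ to the other end of the shuffle, one step at a time. By Lemma~\ref{lem:unmixed}(2), the first change of support would replace a child $c$ of $u$ by $\ell$. The unique lift of the resulting facet would be $(S\setminus\{u,c\})\cup\{v,\ell\}$, which has smaller weight than $S$. So there is no change, and $\phi^{-\eps}$ conforms.

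By Lemma~\ref{lem:moves}(1), the outer facet $\ell^{-\eps}$ is active, and its unique lift is a lift of $\phi^{-\eps}$. The only candidate other than $S$ is $(S\setminus u)\cup\{v\}$, which again has smaller weight. So $\ell^{-\eps}$ conforms.
\end{proof}

\begin{lem}\label{lem:spread}
Every facet which is faithful on $S$ conforms.
\end{lem}
\begin{proof}
Suppose first that $D$ consists of leaves, and take $n$ as in Lemma~\ref{lem:caseone}. The facets whose wall contains $n$ are $n^\pm$. Any other facet faithful on $S$ has a leaf in its wall, so $n$ is free on both sides, and Lemma~\ref{lem:moves}(3) applies.

Otherwise let $v$ be a node of maximal height among the non-leaves in $D$. Lemma~\ref{lem:casetwo} applies to $v$. By Lemma~\ref{lem:moves}(3) with $n=\ell_j$, every facet which is faithful on $S$ and whose wall does not contain $v$ conforms. In particular $\ell_1^-$ and $\ell_j^+$ conform.

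It remains to treat a wall $\{v,u\}$. Let $\phi^-$ and $\phi^+$ be the shuffles in which all children of $v$ come first and last, respectively. Both conform, by Lemma~\ref{lem:moves}(2) applied to $\ell_1^-$ and $\ell_j^+$. Every shuffle occurs in a sequence from $\phi^-$ to $\phi^+$ in which each step moves a child of $v$ to the right, past a child of $u$. By Lemma~\ref{lem:unmixed}(2), all facets in such a sequence are active.

Suppose that the support changes along the sequence. Then at every stage it contains exactly one child of the merged node. Initially this is a child $c$ of $u$, since $v\notin S$. The first change replaces $c$ by a child of $v$ which has just passed $c$. That node can only be replaced by a child of $u$ which it passes later, and which therefore lies to the right of $c$. Continuing in this way, we see that $c$ never returns to the support. This is impossible, as $\phi^-$ and $\phi^+$ have the same support.
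\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cellular}]
For the first run, regard $\sigma$ as a sphere in $X\amalg1$, and let $x$ be the cell of the summand $1$. Every proper face is bad, so Hypothesis~\ref{hyp} holds. Lemma~\ref{lem:spread} gives a subforest $S$ with $|S|\le m-2$ and a nondegenerate $y\in X(S)$ such that $\sigma\phi=yp_S\phi$ for all facets $\phi$ faithful on $S$.

For the second run take $x=yp_S$, so that $B=S$. No facet faithful on $S$ is bad. If no facet at all is bad, then $x$ is a degenerate filler. Otherwise there are active facets, and we verify Hypothesis~\ref{hyp}.

Let $\phi$ be active. Its wall is contained in $S$, so $|\phi^\sharp S|\le m-3$. We claim that
\[R_\phi\cup\phi^\sharp S=T_\phi.\]
If not, $T_\phi$ has a leaf $n$ outside this union. Since the wall lies in $S$, the node $n$ is a leaf of $T$, outside the wall and outside $S$. Lemma~\ref{lem:slide} then gives a bad ridge on $n^-$ or $n^+$. But these facets are faithful on $S$, so they are not bad. This proves the claim.

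Consequently, for any ridge $t$ on $\phi$, the set $t^\sharp R_\phi\cup t^\sharp S$ has $m-2$ elements, while $t^\sharp S$ has at most $m-3$. If $t$ is faithful on $R_\phi$, it is therefore bad by Observation~\ref{obs:bad}(b). This is Hypothesis~\ref{hyp}.

Lemma~\ref{lem:spread} now gives a subforest $S'$, the shape of a nondegenerate cell of $X$, such that every facet faithful on $S'$ is active and hence bad. No facet is then faithful on both $S$ and $S'$, so $(p_S,p_{S'})$ is a Whitehead pair.
\end{proof}

\section{Dendroidal spheres}\label{sec:dendroidal}

We deduce Theorem~\ref{thm:dendroidal} from the multisimplicial case of Theorem~\ref{thm:cellular}. That case supplies either a Whitehead pair or a cell which agrees with the sphere on the simple facets, and we show that such a cell agrees with it everywhere. Some care is needed for the facets which create a unary vertex.

\begin{obs}\label{obs:old}
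Let $\phi\colon U\to T$ be a facet in $\Omega$ which is not simple. Every unary vertex of $T$ remains a unary vertex of $U$, and we call these vertices \emph{old}. There is one further, \emph{new}, unary vertex exactly when $\phi$ contracts an edge joining a binary vertex to a nullary one.

If an edge $e$ of $T$ is inner or is adjacent to a unary vertex, then there is a facet which omits just $e$. It is the full suboperad on the other edges, so every face omitting $e$ factors through it.
\end{obs}

For a unary vertex $u$, write $s_u$ for the degeneracy deleting $u$. A map factors through $s_u$ exactly when it identifies the two edges at $u$. We say that a cell is \emph{degenerate at $u$} if it factors through $s_u$.

\begin{proof}[Proof of Theorem~\ref{thm:dendroidal}]
An outer facet of $T$ is a subtree which carries a degenerate cell, so $T$ has a unary vertex. Write $T=J(\vec m)$ as in Observation~\ref{obs:J}. Then $\sigma$ restricts to a sphere of shape $\vec m$ in $J^*X$, all of whose facets are degenerate. Apply Theorem~\ref{thm:cellular}. If its second alternative holds, then it holds for $T$ too. So we may assume that there is a cell $x\in X(T)$, degenerate at some vertex $w$, which agrees with $\sigma$ on all simple facets.

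Let $\phi\colon U\to T$ be any other facet, and put $z=\sigma\phi$ and $z'=x\phi$. By Observation~\ref{obs:old}, $z$ and $z'$ agree on each facet of $U$ which omits an edge at an old vertex. The cell $z'$ is degenerate at the old vertex $w$, and $z$ is degenerate at some vertex $u$.

We claim that $z'$ is degenerate at $u$ as well. If $u\ne w$, let $\delta$ be a section of $s_w$ which omits an edge not adjacent to $u$. Then
\[z'=z'\delta s_w=z\delta s_w.\]
The map $\delta s_w$ fixes both edges at $u$, so $s_u\delta s_w$ factors through $s_u$. This proves the claim. To show that $z=z'$, it now suffices to show that they agree on one section of $s_u$.

If $u$ is old, we know this already. In particular, $\sigma$ and $x$ agree on every facet of $T$ which has no new vertex.

Suppose that $u$ is new, arising from a binary vertex $b$. The edges at $u$ are the output of $b$ and the uncontracted input of $b$. One of them is an inner edge $e$ of $T$ whose upper vertex is not nullary. Indeed, the output will do unless it is the root, and in that case $w$ lies above the uncontracted input. The section of $s_u$ omitting $e$ factors through the facet of $T$ contracting $e$. That facet has no new vertex, so $z$ and $z'$ agree on this section. Hence $x$ fills $\sigma$.
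\end{proof}

\appendix

\section{Formal properties of levels}\label{sec:app}

We have used the following three facts. For related statements see \cite{KRRZ,Menni}.

\begin{lem}\label{lem:levels}
Every level of $\Psh(\calC)$ comes from a unique full subcategory of $\calC$ closed under retracts.
\end{lem}
\begin{proof}
By \cite[Theorem~4.4]{KL}, levels correspond monotonically to two-sided ideals $I$ of morphisms in which each member is a composite of two members. A full subcategory corresponds to the ideal of maps factoring through it. Given $I$, the objects whose identities lie in $I$ form a subcategory $\calA$ closed under retracts, and this is the only candidate. We must show that each $f\in I$ factors through $\calA$.

Degeneracies split, so the face part of a member of $I$ lies in $I$. We may thus assume that $f$ is a face, and we induct on its codimension. Write $f=gh$ with $g,h\in I$, and write $g=ip$ with $i$ a face and $p$ a degeneracy. Then $i$ and $ph$ are faces in $I$. If $ph$ is invertible, the domain of $f$ lies in $\calA$. Otherwise $i$ has smaller codimension than $f$, so it factors through $\calA$.
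\end{proof}

By uniqueness of factorizations, a map out of $\partial T$ is the same as a compatible family of cells indexed by the proper faces of $T$. In other words, $\partial T$ is the colimit of these faces.

\begin{lem}\label{lem:cosk}
Let $\calB$ be a level. A presheaf $X$ is $\calB$-coskeletal if and only if every sphere in $X$ of shape $T\notin\calB$ has a unique filler.
\end{lem}
\begin{proof}
If $T\notin\calB$, no map from an object of $\calB$ to $T$ is a degeneracy. So $\partial T\to T$ restricts to an isomorphism on $\calB$, and coskeletal presheaves have unique fillers.

Conversely, suppose that $X$ has unique fillers. The unit from $X$ to its $\calB$-coskeleton is bijective at objects of $\calB$. At any other $T$, the cells of both presheaves are the same as spheres, which involve only objects of smaller dimension. So the unit is bijective everywhere, by induction on dimension.
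\end{proof}

\begin{lem}\label{lem:skeletal}
Let $\calA$ be closed under faces.
\begin{enumerate}
\item The nondegenerate cells of an $\calA$-skeletal presheaf have shapes in $\calA$.
\item For $U\in\calA$, the boundary $\partial U$ is $\calA$-skeletal.
\item The subterminal presheaf $P$ supported on the objects which map to an object of $\calA$ is $\calA$-skeletal.
\end{enumerate}
\end{lem}
\begin{proof}
The $\calA$-skeletal presheaves are the colimits of objects of $\calA$, which gives (2). It also shows that each of their cells factors through a map to an object of $\calA$. If the cell is nondegenerate, this map is a face, which gives (1).

For (3), the value of the $\calA$-skeleton of $1$ at $V$ is the set of components of the comma category $V\downarrow\calA$. Each object of this category is connected to its degeneracy part. That in turn is connected to the largest degeneracy out of $V$, which deletes all nodes of a forest, or all unary vertices of a tree in $\Omega$. So the comma category is empty or connected, and $P$ is the $\calA$-skeleton of $1$.
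\end{proof}

\end{document}
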